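\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact constants of motion for population inference\\ of eccentric binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Population fits of eccentric binaries call for source parameters that do not depend on a reference frequency. A recent proposal uses the past-infinity limit $L_\infty$ of the orbital angular momentum, computed from the leading-order, orbit-averaged equations. That limit lies at unit eccentricity, where the period diverges and averaging in time is not justified. We construct constants of the non-averaged motion, for local planar post-Newtonian equations of any order, and connect them to the in-band state with error bounds that are uniform from circular to parabolic orbits. Apart from a single quasi-circular solution, every weak-field inspiral carries two such constants. The first, $\Lambda$, generalizes $L_\infty$. The second, $\nu$, is at leading order the incoming energy in units of the energy radiated in one passage. It survives in band as an offset between the anomaly and a known function of the eccentricity. For quadrupole radiation reaction we give both in closed form. We then prove that a population model in $\Lambda$ alone reproduces the distribution of the data up to an error of order $\eta(\pi Mf)^{5/3}$ divided by the eccentricity resolution, and that the underlying bound is sharp.
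\end{abstract}

\maketitle

\section{Introduction}

Hierarchical analyses of gravitational-wave (GW) catalogs combine many events into one distribution of source parameters~\cite{Mandel}. That distribution is easiest to interpret when the parameters stay fixed during the inspiral. Mould and Gerosa~\cite{Mould} achieved this for spin tilts by referring them to past infinity. Anselmo, Fumagalli, and Gerosa~\cite{AFG} have now done so for eccentric orbits. Building on Refs.~\cite{Peters,FG}, they replace the eccentricity $e$ with
\begin{equation}
L_\infty=\frac{L}{\sqrt{g(e)}}\,,\quad
g(e)=e^{\frac{12}{19}}\left(\frac{304+121e^2}{425}\right)^{\frac{870}{2299}},
\label{Linf}
\end{equation}
which is the limit of the Newtonian orbital angular momentum $L$ under Peters' equations.

As those authors note, orbit averaging is unreliable as $e\to1$ (see also Ref.~\cite{FLGB}). This is the limit that defines $L_\infty$. Walker and Will~\cite{WW} argued long ago that radiation-damped orbits were in fact unbound in the distant past. One would like to know what $L_\infty$ approximates, how accurately, and what information is lost by using it alone.

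Several ingredients are available. Post-Newtonian (PN) corrections to the secular evolution were studied in Ref.~\cite{TW}. Oscillatory corrections due to radiation reaction were computed in Refs.~\cite{LW,DGI,Loutrel}, and one-cycle maps in Refs.~\cite{Blanco,Placidi}. The closest result is by Chandramouli \emph{et al.}~\cite{Chandra}, who obtained the first post-adiabatic correction to Peters' constant and showed that the corrections to the semi-major axis and eccentricity vanish at turning points. These are formal expansions for bound orbits. On the inference side, measured eccentricities have been mapped to the parameters of a GW capture~\cite{Gupte,Paul,GW200129}. Reference~\cite{GW200129} suggests such parameters as population variables, and finds that the distribution of the incoming speed below the capture threshold reflects the prior.

In this paper we follow the non-averaged motion from past infinity to the detector band. We define two exact constants of motion (Theorems~\ref{t:past} and \ref{t:in}) and prove that they give the in-band state to any prescribed order, however many revolutions lie in between (Theorem~\ref{t:band}). In particular, the incoming speed can be read off the in-band eccentricity and anomaly. We then bound the error made by dropping the second constant from a population model (Theorem~\ref{t:pop}). Proofs are given in the appendices.

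\section{Formulation}

\subsection{Equations of motion through infinite separation}

We set $G=c=1$ and consider a planar binary with total mass $M$, reduced mass $\mu=\eta M$, and relative acceleration
\begin{equation}
\boldsymbol a=-\frac{M}{r^2}\left[(1+\mathcal A)\,\boldsymbol n+\mathcal B\,\boldsymbol v\right].
\label{acc}
\end{equation}
Let $h=r^2\dot\phi>0$ and $L=\mu h$, and define
\begin{equation}
\delta=\frac Mh\,,\qquad x=\frac{h^2}{Mr}-1\,,\qquad y=\frac{h\dot r}{M}\,.
\end{equation}
The modulus and argument of $w=x+iy$ are the osculating eccentricity $e$ and true anomaly, and the semi-latus rectum is $M/\delta^2$. We write $\epsilon=\eta\delta^5$. Note that $M/r=\delta^2(1+x)$, $\dot r=\delta y$, and $v^2=\delta^2|1+w|^2$.

The components of Eq.~\eqref{acc} are $\dot h=-Mh\mathcal B/r^2$ and $\ddot r=h^2/r^3-M(1+\mathcal A+\mathcal B\dot r)/r^2$. With $\mathcal C=\delta\,\mathcal B$ and a prime for $\dd/\dd\phi$, they become
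\begin{equation}
w'=iw-2\mathcal C(1+w)-i\mathcal A\,,\qquad (\ln\delta)'=\mathcal C\,.
\label{eom}
\end{equation}
We call \emph{time-odd} the part of $\mathcal A$ that is odd in $y$ and the part of $\mathcal C$ that is even in $y$. The rest is \emph{time-even}. We assume that
\begin{enumerate}
\item $\mathcal A$ and $\mathcal C$ are polynomials in $(x,y,\delta)$ divisible by $\delta^2$;
\item up to $O(\delta^7)$, their time-odd part is the 2.5PN radiation reaction in any of the gauges of Ref.~\cite{IW}.
\end{enumerate}
This covers the non-spinning equations through 3.5PN order in coordinates free of logarithms~\cite{Blanchet}, the leading aligned-spin couplings, and any higher-order polynomial terms. It excludes hereditary (tail) forces.

The simplest example, which we call the \emph{quadrupole model}, is Newtonian gravity with the harmonic-gauge 2.5PN force:
\begin{align}
\mathcal A&=-\tfrac{8}{15}\,\epsilon\,(1+x)\,y\,(26+35x+9e^2)\,,\notag\\
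\mathcal C&=\tfrac85\,\epsilon\,(1+x)(4+5x+e^2)\,.
\label{quad}
\end{align}

Infinite separation is the line $x=-1$. Equations~\eqref{eom} are regular there, with
\begin{equation}
x'=-y\qquad\text{at }x=-1\,.
\label{line}
\end{equation}
They are also regular at $e=0$ and $e=1$, because the divergence of the period affects only $t(\phi)$.

All statements below hold when $\delta$ is smaller than a fixed threshold. That threshold, the constants $C$, and those implied by $O(\cdot)$ depend only on the force law (including $\eta$) and on the numbers $n$ and $e_{\max}$ introduced later, unless noted otherwise.

\subsection{Mean elements}

Fix an integer $n\ge10$. A normal-form construction~\cite{SVM}, given in Appendix~\ref{a:nf}, yields polynomial coordinates
\begin{equation}
\zeta\equiv\rho\exp(i\psi)=w+O(\delta^2)\,,\qquad \sigma=\delta\,[1+O(\delta^2)]
\end{equation}
on $|w|\le4$, in which Eqs.~\eqref{eom} read
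\begin{align}
\zeta'&=\zeta\,(i\Omega-\eta\sigma^5U)+O(\sigma^{n+5})\,,\notag\\
(\ln\sigma)'&=\eta\sigma^5V+O(\sigma^{n+5})\,.
\label{nf}
\end{align}
Here $\Omega$, $U$, and $V$ are real polynomials in $(\rho^2,\sigma)$. Up to $O(\sigma^2)$ they equal
\begin{equation}
\Omega_0=1\,,\quad U_0=\frac{304+121\rho^2}{15}\,,\quad V_0=\frac{4(8+7\rho^2)}{5}\,.
\label{UV}
\end{equation}
No approximation has been made so far.

A \emph{mean solution} solves Eqs.~\eqref{nf} without the remainders. Its projection on the $(\rho,\sigma)$ plane is a \emph{track}, which obeys
\begin{equation}
\frac{\dd\ln\sigma}{\dd\ln\rho}=-\frac VU\,.
\label{track}
\end{equation}
Since $\dd\ln g/\dd\ln\rho=2V_0/U_0$, tracks reduce at leading order to Peters' curves $\sigma^2g(\rho)={\rm const}$.

\subsection{Constants of motion at past infinity}

The first result makes the picture of Ref.~\cite{WW} precise for all the force laws above.

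\begin{theorem}\label{t:past}
A solution with $e<2$ and small $\delta$ at some instant is of one of two kinds.

(a) It comes from $r=\infty$ and has swept a finite angle. As $t\to-\infty$, its speed and angular momentum tend to finite limits $v_-\ge0$ and $L_-$. These determine the solution up to a rotation and a time shift.

(b) It has $\rho=O(\sigma^n)$ throughout its past. Up to a rotation and a time shift, there is exactly one such quasi-circular solution.
\end{theorem}

We call a solution of kind (a) \emph{captured} if it reaches an apocenter at finite $r$. This is a property of the mathematical solution, and the actual binary may have formed at any later point along it. The incoming state is
\begin{equation}
\delta_-=\mu M/L_-\,,\qquad w_-=-1-i\,v_-/\delta_-\,.
\label{instate}
\end{equation}

We now form two convenient combinations of $v_-$ and $L_-$. A parabolic incoming state with angular momentum $\Lambda$ has $w=-1$ and $\delta=\delta_\Lambda\equiv\mu M/\Lambda$. Denote its mean elements by $(\rho_P,\psi_P,\sigma_P)$, with $\psi_P\simeq-\pi$, and let $\epsilon_\Lambda=\eta\delta_\Lambda^5$. As $\Lambda$ varies, these states trace a \emph{parabolic curve} $\rho=\rho_P(\sigma)=1+O(\sigma^2)$, which the tracks cross transversally.

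Given a captured binary, take the mean solution through its incoming state, with initial phase near $-\pi$. It meets the parabolic curve at one point. We define $\Lambda$ as the label of that point, and $\nu$ by
\begin{equation}
\psi\big|_{\rm crossing}=\psi_P(\Lambda)+2\pi\nu\,.
\label{defnu}
\end{equation}
For each $n$, both are functions of $(v_-,L_-)$ alone. They are therefore \emph{exact} constants of the non-averaged motion. The quantity $\nu$ is analogous to the crossing parameter in the theory of separatrix crossings~\cite{CET}.

\subsection{Hierarchical inference}

The population posterior is the hyperprior times a product over events of ratios $\mathbb E[\mathcal L_i]/\mathbb E[p_{\rm det}]$~\cite{Mandel}. Here $\mathcal L_i$ is the single-event likelihood, $p_{\rm det}$ is the detection probability, and $\mathbb E$ is the average over the population.

As in Ref.~\cite{AFG}, we define the reference frequency through Kepler's law, which we apply to the mean elements:
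\begin{equation}
\sigma\sqrt{1-\rho^2}=\sigma_0\equiv[\pi M(1+z)f_{\rm ref}]^{1/3}\,.
\label{ref}
\end{equation}
Let $\epsilon_0=\eta\sigma_0^5$, and let $\zeta_{\rm ref}$ be the value of $\zeta$ on this surface. We fix the masses, spins, and redshift $z$, and marginalize over orientation and arrival time. Both averages then have the form $\mathbb E[\mathcal F(\zeta_{\rm ref})]$, and we need $\zeta_{\rm ref}$ as a function of $(\Lambda,\nu)$.

\section{Results}

\subsection{Incoming speed and angular momentum}

\begin{theorem}\label{t:in}
Let $v_c^2=(340\pi/3)\,\eta\,\delta_-^7$. An incoming binary with $|w_-|\le3$ is captured if $v_-^2<v_c^2(1-C\delta_-^2)$ and is not captured if $v_-^2>v_c^2(1+C\delta_-^2)$. For captured binaries,
\begin{align}
\nu&=v_-^2/v_c^2+O(\delta_\Lambda^2)\,,\label{nuv}\\
L_-&=\Lambda\left[1+24\pi\nu\,\epsilon_\Lambda+O(\delta_\Lambda^7)\right].\label{Lminus}
\end{align}
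In the quadrupole model, these two errors are $O(\epsilon_\Lambda)$ and $O(\epsilon_\Lambda^2)$, respectively.
\end{theorem}

The threshold $v_c$ is the classical one~\cite{Hansen,Turner}, and $\mu v_c^2/2$ is the energy radiated in a parabolic passage. Thus $\nu$ ranges over $[0,1]$ up to small corrections. Equation~\eqref{Lminus} shows that the actual limit of $L$ is not fixed by the track. It exceeds $\Lambda$ by a fraction $\nu$ of the angular momentum lost in one passage.

\subsection{Reconstruction from the in-band state}

Let $\hat\rho(\sigma;\Lambda)$ be the track labeled by $\Lambda$, and define the phase accumulated along it,
\begin{equation}
\Psi(\Lambda,\hat\rho)=\psi_P+\int_{\hat\rho}^{\rho_P}\frac{\Omega}{\eta\sigma^5U}\,\frac{\dd\rho}{\rho}\,.
\label{Psi}
\end{equation}

\begin{theorem}\label{t:band}
Along every captured solution, for as long as $\sigma$ is small,
\begin{align}
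\rho&=\hat\rho+O(\sigma^n)\,,\label{amp}\\
\zeta&=\hat\rho\,\exp\{i[\Psi(\Lambda,\hat\rho)+2\pi\nu]\}+O(\sigma^{n-5})\,.\label{phase}
\end{align}
The implied constants do not depend on $\Lambda$ or $\nu$.
\end{theorem}

The bounds hold on the first passage as well as after the orbit has circularized. The eccentricity measures $\Lambda$, and the anomaly then measures $\nu$ modulo one. Keeping only $U_0$ and $V_0$ in Eq.~\eqref{track} returns Eq.~\eqref{Linf}, with a relative error $O(\sigma^2)$. Using the full track lowers this to $O(\sigma^n/\rho)$, provided $\rho\gg\sigma^n$.

In the quadrupole model, with $n=10$, everything is explicit. One has $\zeta=w+\epsilon P+O(\epsilon^2)$ and $\sigma=\delta[1+\epsilon S+O(\epsilon^2)]$, where
\begin{align}
P&=i\Big[\tfrac85(8+16e^2+e^4)+\tfrac{64+31e^2}{6}\,\bar w-\tfrac{154+6e^2}{15}\,w^2\notag\\
&\qquad+\tfrac{182+18e^2}{45}\,\bar w^2-\tfrac56\,w^3+\tfrac7{12}\,\bar w^3\Big],\notag\\
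S&=-\tfrac45\,y\,(18+5x+2e^2)\,.
\label{PS}
\end{align}
These are the post-adiabatic oscillations studied in Refs.~\cite{LW,DGI,Loutrel,Chandra}, written in a form that is regular at $e=0$ and $e=1$.

In this model $U=U_0$, $V=V_0$, and $\Omega=1+O(\epsilon^2)$, while $\rho_P$ and $\sigma_P/\delta_\Lambda$ are both $1+O(\epsilon_\Lambda^2)$ (Appendix~\ref{a:nf}). The tracks are thus $\sigma^2g(\hat\rho)=\delta_\Lambda^2[1+O(\epsilon_\Lambda^2)]$, and
\begin{align}
\Lambda&=\frac{\mu M}{\sigma\sqrt{g(\rho)}}\left[1+O(\epsilon^2/\rho)\right]\quad(\rho\gg\epsilon^2)\,,\label{Lam}\\
\Psi&=-\pi+\frac{\mathcal N(1)-\mathcal N(\hat\rho)}{\epsilon_\Lambda}+O(\epsilon)\,.\label{Psiq}
\end{align}
Here $\mathcal N$ is the usual leading-order phase function~\cite{Moore},
\begin{align}
\mathcal N(e)&=\int_0^e\frac{15\,g^{5/2}(s)\,\dd s}{s\,(304+121s^2)}
=\frac{e^{30/19}}{32}\left(\frac{304}{425}\right)^{\frac{2175}{2299}}\notag\\
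&\quad\times{}_2F_1\!\left(\tfrac{124}{2299},\tfrac{15}{19};\tfrac{34}{19};-\tfrac{121}{304}e^2\right),
\end{align}
with $\mathcal N(1)\simeq0.0226$.

The result is simplest at a pericenter, where $S=0$ and $P$ is imaginary. Suppose $e$ is bounded away from zero, and allow the constants to depend on that bound. Then $\Lambda=L_\infty[1+O(\epsilon^2)]$, and $\psi=2\pi(k-1)+O(\epsilon)$ at the $k$-th pericenter. Equations~\eqref{nuv}, \eqref{phase}, and \eqref{Psiq} give
\begin{equation}
k-\frac{v_-^2}{v_c^2}=\frac12+\frac{\mathcal N(1)-\mathcal N(e)}{2\pi\eta}\left(\frac{L_\infty}{\mu M}\right)^{5}+O(\epsilon)\,.
\label{rule}
\end{equation}
The right-hand side contains only the osculating elements at that one pericenter. Rounding it up gives the number of passages since past infinity, and the amount rounded gives the incoming speed. The only ambiguity arises within $O(\epsilon)$ of an integer, where a marginal capture is hard to tell from a parabolic arrival one passage later.

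The constant $\nu$ also has a meaning for binaries that form bound. Consider one placed at the apocenter of an orbit with $1-e=O(\epsilon)$ and Newtonian energy $E_0=\mu\delta^2(e^2-1)/2$. There $\psi=\pi+O(\delta^5)$ modulo $2\pi$, and $\Psi=-\pi+3(1-e)/(85\epsilon)+O(\delta^2)$. Equation~\eqref{phase} gives
\begin{equation}
\nu=\frac{2E_0}{\mu v_c^2}+O(\delta^2)\pmod 1\,.
\label{bound}
\end{equation}
For either sign of the formation energy, $\nu$ records that energy modulo the energy of one burst.

\subsection{When one constant is enough}

Write $\ell=\ln\Lambda$. Let $\hat e(\ell)$ be the value of $\hat\rho$ at which the track meets the surface~\eqref{ref}, and let $\Theta(\ell)=\Psi(\Lambda,\hat e)$. We consider sources with $\hat e\le e_{\max}<1$. Theorem~\ref{t:band} implies (Appendix~\ref{a:mix})
\begin{equation}
\zeta_{\rm ref}=\hat e\,\exp\{i[\Theta(\ell)+2\pi\nu]\}+O(\sigma_0^{n-5})\,.
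\label{zref}
\end{equation}
The map from $(\ell,\nu\bmod1)$ to $(\hat e,\psi=\Theta+2\pi\nu)$ is triangular. A population density therefore transforms as
\begin{equation}
p(\hat e,\psi)=\frac{p_{\rm pop}(\ell,\nu)}{2\pi\,|\xi|\,\hat e}\left(\frac VU+\frac{\hat e^2}{1-\hat e^2}\right),
\label{jac}
\end{equation}
where $\xi=\partial\ln\sigma/\partial\ell=-1+O(\sigma_0^2)$ is taken across tracks at fixed $\rho$. Equation~\eqref{jac} is the weight needed to fit both constants. At leading order, and for uniform $\nu$, it reduces to the Jacobian of Ref.~\cite{AFG}.

There is no reason for $\nu$ to be uniform. Captures in a cluster whose velocity dispersion is well below $v_c$ all have $\nu\simeq0$, so they lie along a single spiral in the $\zeta_{\rm ref}$ plane. The next result says when this matters.

\begin{theorem}\label{t:pop}
Let $\nu$ have any distribution. Suppose that the conditional densities $p(\ell\,|\,\nu)$ vanish where $\hat e>e_{\max}$, and that their total variation on the real line, averaged over $\nu$, is $\mathcal V<\infty$. Let $\mathcal F(\zeta)$ have Lipschitz constant $K$, and let $\langle\mathcal F\rangle(\rho)$ be its average over the circle $|\zeta|=\rho$. Then
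\begin{multline}
\left|\,\mathbb E[\mathcal F(\zeta_{\rm ref})]-\int p(\ell)\,\langle\mathcal F\rangle(\hat e(\ell))\,\dd\ell\,\right|\\
\le C\,(1+\mathcal V)\,K\,\epsilon_0\,.
\label{suff}
\end{multline}
The factor $\epsilon_0$ cannot be replaced by any quantity that vanishes faster as $\sigma_0\to0$.
\end{theorem}

The integral in Eq.~\eqref{suff} is the prediction of a reduced model, with one distribution for $\Lambda$ and a uniform phase. Say that a measurement has resolution $\Delta$ if the probability of any set of data changes by at most $|\zeta_1-\zeta_2|/\Delta$ between two sources. We can take that probability as $\mathcal F$. The single-source data distributions of the true and reduced populations then differ by at most $C(1+\mathcal V)\epsilon_0/\Delta$ in total-variation distance. This justifies the one-parameter strategy of Ref.~\cite{AFG} when $\Delta\gg\epsilon_0$, even if all sources share the same $\nu$.

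As an illustration, take the leading-order formulas with equal masses and $\Lambda=2.4M^2$, the scale used in Ref.~\cite{AFG}. Then $\epsilon_\Lambda\simeq3.1\times10^{-6}$ and $v_c\simeq10^3$~km/s, and the binary makes about $1200$ passages. At small eccentricity, successive turns of the spiral differ in $\hat e$ by about $5$ parts in $10^4$. This is far below present measurement errors.

\section{Conclusions}

We have extended the asymptotic angular momentum of Ref.~\cite{AFG} to an exact constant of the non-averaged PN motion, and found a second constant that the averaged description omits. The map from these constants to the in-band state holds to any chosen order, uniformly in eccentricity. Populations can be fitted in both constants with Eq.~\eqref{jac}, or in $\Lambda$ alone with the error given by Eq.~\eqref{suff}.

The second constant carries different astrophysical information. Dynamical channels are expected to share a common distribution at high eccentricity~\cite{Rozner}, whereas $\nu$ depends on the formation energy. Measuring it would require very precise eccentricities, a binary left unperturbed since formation, and a model accurate to a fraction of a cycle over the whole inspiral.

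Our results have three limitations. First, they concern local, planar equations of motion. Tails and spin precession are not covered, and both would be needed for an actual measurement of $\nu$. Second, the bounds are asymptotic, and we have not computed their constants. Third, the closed forms refer to the quadrupole model. For real sources the 1PN terms in $U$ and $V$ are more important than Eq.~\eqref{PS}, and one should use the general construction.

Waveform models also adopt their own anomalies and reference frequencies. A fractional shift of order $\epsilon_0$ in the reference surface changes $\psi$ at order one. Posterior samples must therefore be propagated to the surface~\eqref{ref} before Eq.~\eqref{jac} is applied.

\appendix

\section{Construction of the mean elements}\label{a:nf}

Write Eqs.~\eqref{eom} as $w'=iw+\sum_{j\ge2}\delta^jF_j$ and $(\ln\delta)'=\sum_{j\ge2}\delta^jG_j$. The $F_j$ and $G_j$ are polynomials in $(w,\bar w)$, and the $G_j$ are real valued. Let $D=i(w\partial_w-\bar w\partial_{\bar w})$. Passing to the variables $w+\delta^jP_j$ and $\delta(1+\delta^jS_j)$ has the effect
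\begin{equation}
F_j\to F_j+(D-i)P_j\,,\qquad G_j\to G_j+DS_j\,.
\end{equation}
The only other changes are at orders $j+2$ and higher, whose coefficients remain polynomials.

Since $Dw^a\bar w^b=i(a-b)w^a\bar w^b$, we can remove all monomials except $w|w|^{2a}$ from $F_j$, and all except $|w|^{2a}$ from $G_j$. We fix $P_j$ and $S_j$ by omitting those same monomials from them. Doing so for $j=2,\dots,n+4$ defines $(\zeta,\sigma)$. The map is invertible on $|w|\le4$ for small $\delta$. The remainders are $\sigma^{n+5}$ times analytic functions, so their derivatives in $\zeta$ obey the same bounds.

Time-even forces give $F_j$ and $G_j$ imaginary coefficients, and time-odd forces give real ones. Imaginary coefficients contribute only to $\Omega$, because a surviving monomial of the real function $G_j$ must have a real coefficient. Terms with imaginary coefficients are removed by $P_j$ and $S_j$ with real coefficients. Such a substitution commutes with $y\to-y$, and so does not mix the two classes.

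This applies to the steps $j=2,3,4$ and has two consequences. First, $y\to-y$ sends $(\zeta,\ln\sigma)$ to $(\bar\zeta,\ln\sigma)$ up to $O(\delta^5)$. In particular, $\psi_P=-\pi+O(\delta^5)$. Second, the time-odd terms at orders five and six are still the original ones. There are none at order six. Those that survive at order five are the angular averages of the 2.5PN force, which in every gauge are Peters' rates per radian~\cite{Peters,IW,FLGB}. This proves Eqs.~\eqref{nf} and \eqref{UV}.

In the quadrupole model, Eq.~\eqref{quad} gives
\begin{align}
-15F_5/\eta&=24(8+16e^2+e^4)+(304+121e^2)\,w\notag\\
&\quad+(320+155e^2)\,\bar w+(154+6e^2)\,w^2\notag\\
&\quad+(182+18e^2)\,\bar w^2+25w^3+35\bar w^3\,,\notag\\
G_5/\eta&=\tfrac85\left[4+\tfrac72e^2+(9+e^2)x+\tfrac52(x^2-y^2)\right].
\end{align}
Hence $P_5=\eta P$ and $S_5=\eta S$, with $P$ and $S$ from Eq.~\eqref{PS}.

Only multiples of five occur as orders in this model. Its equations are invariant under $(w,\delta,\phi)\to(\bar w,-\delta,-\phi)$, and the substitution at $j=5$ commutes with this map. The coefficients at order ten are therefore imaginary. For $n=10$ we obtain $U=U_0$, $V=V_0$, and $\Omega=1+O(\sigma^{10})$.

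Finally, $S$ and $\mathrm{Re}(\bar wP)$ are odd in $y$. On $x=-1$ they are
\begin{equation}
S=-12y+O(y^3)\,,\quad \mathrm{Re}(\bar wP)=\tfrac{85}{3}y+O(y^3)\,.
\label{edge}
\end{equation}
Setting $y=0$ gives the stated values of $\rho_P$ and $\sigma_P$.

\section{Error bounds and the distant past}\label{a:err}

\emph{Proof of Theorem~\ref{t:band}.} We continue the solutions of Eqs.~\eqref{eom} regardless of the sign of $1+x$. For $\rho\le3$, Eq.~\eqref{nf} shows that $\tau=\ln\sigma$ increases, so we use it as the independent variable. With $H=U/V$ and $W=\Omega/(\eta V)$,
\begin{equation}
\frac{\dd\zeta}{\dd\tau}=\zeta\left(i\sigma^{-5}W-H+ir_1\right)+r_2\,.
\label{tau}
\end{equation}
Here $r_2=O(\sigma^n)$, and $r_1=O(\sigma^{n-5})$ is \emph{real}, because it comes from the real remainder in $\tau'$. It thus drops out of the modulus, and almost everywhere
\begin{equation}
\frac{\dd\rho}{\dd\tau}=-\rho H+O(\sigma^n)\,.
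\label{rho}
\end{equation}
At $\sigma=0$ one has $H\ge121/84$ and
\begin{equation}
\frac{\partial(\rho H)}{\partial\rho}=\frac{2432+776\rho^2+847\rho^4}{12\,(8+7\rho^2)^2}>0\,.
\end{equation}
For small $\sigma$, therefore, $H\ge1$, the product $\rho H$ increases with $\rho$, and the disk $\rho\le3$ is forward invariant.

Let $\hat\zeta$ be the mean solution that agrees with $\zeta$ at the incoming state. Monotonicity of $\rho H$ gives $\dd|\rho-\hat\rho|/\dd\tau\le C\sigma^n$. Since $\int_{-\infty}^{\tau}\sigma^n\dd\tau=\sigma^n/n$, Eq.~\eqref{amp} follows with a constant that does not depend on the starting point.

The functions $W$ and $H$ depend on $\zeta$ only through $\rho$. Subtracting the equations for $\zeta$ and $\hat\zeta$, and using Eq.~\eqref{amp}, we find
\begin{equation}
\frac{\dd(\zeta-\hat\zeta)}{\dd\tau}=(\zeta-\hat\zeta)\,(i\sigma^{-5}\hat W-\hat H)+O(\sigma^{n-5})\,.
\end{equation}
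The first term cannot increase $|\zeta-\hat\zeta|$, so $|\zeta-\hat\zeta|=O(\sigma^{n-5})$. By Eqs.~\eqref{defnu} and \eqref{Psi}, the phase of $\hat\zeta$ is $\Psi+2\pi\nu$. This proves Eq.~\eqref{phase}. \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{t:past}.} Going backward, $\sigma$ decreases. Over one turn, $w$ differs from a rigid rotation by $O(\delta^2)$. If $|w|$ ever reaches $2$, the line $x=-1$ is therefore met within one more turn. This leaves two cases.

In the first, $x=-1$ is reached at a finite angle $\phi_-$. Then $1+x\le C(\phi-\phi_-)$, and $\dd t/\dd\phi=M\delta^{-3}(1+x)^{-2}$ shows that this takes infinite time. The variables $w$ and $\delta$ have finite limits, with $y_-\le0$ by Eq.~\eqref{line}. These limits give Eq.~\eqref{instate}, and uniqueness for Eqs.~\eqref{eom} gives the rest of (a).

In the second, $|w|<2$ as $\phi\to-\infty$, and so $\sigma\to0$. Equation~\eqref{rho} gives
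\begin{equation}
\rho(\tau)\le\rho(\tau_1)\exp(\tau_1-\tau)+C\sigma^n\,,
\label{decay}
\end{equation}
and letting $\tau_1\to-\infty$ yields $\rho\le C\sigma^n$.

On this small disk, the right-hand side of Eq.~\eqref{tau} is $\zeta\,(i\sigma^{-5}W-H)_{\rho=0}$ plus a function whose Lipschitz constant in $\zeta$ is $O(\sigma^{n-5})$. As $H\ge1$, the distance between two solutions in the disk does not increase with $\tau$. For two solutions of the second kind it tends to zero as $\tau\to-\infty$, so they coincide.

For existence, start solutions from $\zeta=0$ at a sequence $\sigma_k\to0$. By Eq.~\eqref{decay} they remain in the disk. By the same distance estimate they form a Cauchy sequence, whose limit is a solution of kind (b). \hfill$\square$

\section{The first passage}\label{a:cap}

\emph{Proof of Theorem~\ref{t:in}.} Let $\Gamma=\rho-\rho_P(\sigma)$. For $1/2\le|w|\le4$ it equals $|w|-1$ plus $\delta^2$ times a smooth function. It vanishes at $w=-1$, and it is even in $y$ up to $O(\delta^5)$ by Appendix~\ref{a:nf}. Thus
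\begin{align}
\Gamma|_{x=-1}&=\tfrac12y^2\,[1+O(\delta^2+y^2)]+O(\delta^5|y|)\,,\label{G1}\\
\Gamma|_{y=0,\,x<0}&=-(1+x)\,[1+O(\delta^2)]\,.\label{G2}
\end{align}
Since $U_0(1)=85/3$, both exact and mean solutions obey
\begin{equation}
\Gamma'=-\tfrac{85}{3}\,\epsilon\,[1+O(\delta^2+|\Gamma|)]\,.
\label{G3}
\end{equation}

Follow an incoming solution until $w$ returns to the negative real axis, at $\phi_a=\phi_-+2\pi+O(|y_-|+\delta^2)$. By Eq.~\eqref{line}, the line $x=-1$ can be crossed only toward larger $x$ while $y<0$, and only toward smaller $x$ while $y>0$. The binary is thus captured exactly when $x(\phi_a)>-1$, that is, when $\Gamma(\phi_a)<0$. In that case $\Gamma$ stays negative by Eq.~\eqref{G3}, and the same argument shows that $r$ remains finite on later turns.

Over one turn $\Gamma$ changes by $O(\delta^5)$, so capture requires $y_-^2=O(\delta^5)$. In this range,
\begin{align}
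\Gamma(\phi_-)&=\tfrac12y_-^2+O(\delta^7)\,,\notag\\
\Gamma(\phi_a)&=\tfrac12y_-^2-\tfrac{170\pi}{3}\,\epsilon+O(\delta^7)\,.
\end{align}
With $y_-=-v_-/\delta_-$, this gives the capture threshold.

The mean solution reaches $\Gamma=0$ after the signed angle
\begin{equation}
\Delta\phi=\frac{3y_-^2}{170\,\epsilon}+O(\delta^2)=2\pi\frac{v_-^2}{v_c^2}+O(\delta^2)\,.
\end{equation}
Its initial phase is $\psi_P+O(\delta^{5/2})$, which proves Eq.~\eqref{nuv}. Over the same interval $\ln\sigma$ grows by $12\epsilon\,\Delta\phi+O(\delta^7)$, because $V_0(1)=12$. By parity, the initial value of $\ln\sigma$ is within $O(\delta^7)$ of that of the parabolic state with the same $\delta_-$. Since $\dd\ln\sigma_P/\dd\ln\delta_\Lambda=1+O(\delta^2)$, we obtain
\begin{equation}
\ln(L_-/\Lambda)=\ln(\delta_\Lambda/\delta_-)=12\epsilon\,\Delta\phi+O(\delta^7)\,,
\end{equation}
which is Eq.~\eqref{Lminus}.

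In the quadrupole model, the rates of change of $\Gamma$ and $\ln\sigma$ have relative errors $O(\epsilon)$ during this passage. Equation~\eqref{edge} gives the initial values
\begin{align}
\Gamma&=\tfrac12y_-^2+\tfrac{85}{3}\epsilon y_-+O(\epsilon^2)\,,\notag\\
\psi&=-\pi-y_-+O(\epsilon)\,,\notag\\
\ln\sigma&=\ln\delta_--12\epsilon y_-+O(\epsilon^2)\,.
\end{align}
Hence $\Delta\phi=2\pi v_-^2/v_c^2+y_-+O(\epsilon)$. The terms linear in $y_-$ cancel in both
\begin{align}
2\pi\nu&=\Delta\phi-y_-+O(\epsilon)\,,\notag\\
\ln(L_-/\Lambda)&=12\epsilon\,(\Delta\phi-y_-)+O(\epsilon^2)\,,
\end{align}
which proves the sharper bounds. \hfill$\square$

\section{Phase mixing}\label{a:mix}

\emph{Reference surface.} By Eq.~\eqref{rho}, the function $\tau+\frac12\ln(1-\rho^2)$ has $\tau$ derivative at least $1/2$ wherever $\rho<1$. The surface~\eqref{ref} is therefore crossed once. By Eq.~\eqref{amp}, the exact and mean crossings differ in $\tau$ by $O(\sigma_0^n)$. Since $\dd\zeta/\dd\tau=O(\sigma_0^{-5})$ and $\dd\rho/\dd\tau=O(1)$, we obtain Eq.~\eqref{zref} and
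\begin{equation}
|\zeta_{\rm ref}|=\hat e+O(\sigma_0^n)\,.
\label{eref}
\end{equation}

\emph{Winding rate.} Write a track as $\ln\sigma=\Sigma(u,\ell)$ with $u=\ln\rho$, so that $\partial_u\Sigma=-V/U$ and $\xi=\partial_\ell\Sigma$. Because $V_0/U_0\ge6/19$, $\sigma$ grows exponentially as $u$ decreases. Thus
\begin{equation}
\int_u^{u_P}\!\sigma^2\,\dd u\le C\sigma^2(u)\,,\quad \int_u^{u_P}\!\sigma^{-5}\,\dd u\le C\delta_\Lambda^{-5}\,.
\label{ints}
\end{equation}
The initial data are $u_P=O(\delta_\Lambda^2)$ and $\ln\sigma_P=\ln(\mu M)-\ell+O(\delta_\Lambda^2)$. These estimates can be differentiated in $\ell$, which we denote by a subscript.

All derivatives of $V/U$ with respect to $\ln\sigma$ are $O(\sigma^2)$. The variational equations are therefore $\partial_u\xi=O(\sigma^2)\,\xi$ and $\partial_u\xi_\ell=O(\sigma^2)\,\xi_\ell+O(\sigma^2)\,\xi^2$. Gr\"onwall's inequality and Eq.~\eqref{ints} give $\xi=-1+O(\sigma^2)$ and $\xi_\ell=O(\sigma^2)$.

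Differentiating Eq.~\eqref{ref} shows that $\hat u=\ln\hat e$ obeys
\begin{equation}
\hat u_\ell=\xi\left(\frac VU+\frac{\hat e^2}{1-\hat e^2}\right)^{-1},
\end{equation}
which gives Eq.~\eqref{jac}. This derivative is negative, bounded, and bounded away from zero, and $\hat u_{\ell\ell}$ is bounded.

The integrand $J=\Omega/(\eta\sigma^5U)$ of Eq.~\eqref{Psi} satisfies $J_\ell=5J[1+O(\sigma^2)]$. Hence
\begin{equation}
\Theta_\ell=5[1+O(\sigma_0^2)]\int_{\hat u}^{u_P}\!J\,\dd u-\hat u_\ell\,J(\hat u)+O(\delta_\Lambda^{-3})\,.
\end{equation}
The first term lies between two positive multiples of $\delta_\Lambda^{-5}$, by Eq.~\eqref{ints} and $\hat e\le e_{\max}<1$. The second is positive and $O(\delta_\Lambda^{-5})$. One more derivative gives $\Theta_{\ell\ell}=O(\delta_\Lambda^{-5})$. Since $\delta_\Lambda\le C\sigma_0$,
\begin{equation}
|1/\Theta_\ell|+|(1/\Theta_\ell)_\ell|\le C\epsilon_0\,.
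\label{wind}
\end{equation}

\emph{Proof of Theorem~\ref{t:pop}.} By approximation we may take $\mathcal F$ smooth. Dropping the remainder in Eq.~\eqref{zref} costs $O(K\epsilon_0)$, because $n\ge10$. Define
\begin{equation}
\mathcal M(\rho,\psi)=\int_0^\psi\left[\mathcal F(\rho\exp i\alpha)-\langle\mathcal F\rangle(\rho)\right]\dd\alpha\,.
\end{equation}
This function is periodic in $\psi$, and both $|\mathcal M|$ and $|\partial_\rho\mathcal M|$ are at most $4\pi K$ for $\rho\le1$. Along the curve $(\rho,\psi)=(\hat e,\Theta+2\pi\nu)$ at fixed $\nu$,
\begin{equation}
\mathcal F-\langle\mathcal F\rangle=\frac1{\Theta_\ell}\left(\frac{\dd\mathcal M}{\dd\ell}-\hat e_\ell\,\partial_\rho\mathcal M\right).
\end{equation}
Multiply by $p(\ell\,|\,\nu)$ and integrate over $\ell$. By Eq.~\eqref{wind}, the second term contributes $O(K\epsilon_0)$. After an integration by parts, the first is at most $4\pi K$ times the total variation of $p/\Theta_\ell$. By Eq.~\eqref{wind} again, that variation is at most $C\epsilon_0$ times one plus the total variation of $p$. Averaging over $\nu$ gives Eq.~\eqref{suff}.

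For sharpness, take parabolic captures, which have $\nu=0$ exactly. Let $\ell$ be uniform on the range where $\hat e$ lies in a fixed closed subinterval of $(0,e_{\max})$. Then $\mathcal V$ stays bounded as $\sigma_0\to0$. Let $\chi$ be a smooth cutoff, compactly supported in $(0,e_{\max})$ and equal to one near that subinterval. With $\ell(\rho)$ the inverse of $\hat e(\ell)$, set
\begin{equation}
\mathcal F=\epsilon_0\,\chi(\rho)\cos[\psi-\Theta(\ell(\rho))]\,.
\end{equation}
On the support of $\chi$ one has $\Theta_\ell=O(1/\epsilon_0)$, so $K$ stays bounded. The circle averages of $\mathcal F$ vanish, while Eqs.~\eqref{zref} and \eqref{eref} give $\mathcal F(\zeta_{\rm ref})=\epsilon_0[1+O(\epsilon_0)]$ for every source. The left-hand side of Eq.~\eqref{suff} is therefore asymptotic to $\epsilon_0$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Mandel} I.~Mandel, W.~M.~Farr, and J.~R.~Gair, Mon. Not. R. Astron. Soc. \textbf{486}, 1086 (2019).
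\bibitem{Mould} M.~Mould and D.~Gerosa, Phys. Rev. D \textbf{105}, 024076 (2022).
\bibitem{AFG} C.~Anselmo, G.~Fumagalli, and D.~Gerosa, arXiv:2611.15738.
\bibitem{Peters} P.~C.~Peters, Phys. Rev. \textbf{136}, B1224 (1964).
\bibitem{FG} G.~Fumagalli and D.~Gerosa, Phys. Rev. D \textbf{108}, 124055 (2023).
\bibitem{FLGB} G.~Fumagalli, N.~Loutrel, D.~Gerosa, and M.~Boschini, Phys. Rev. D \textbf{112}, 024012 (2025).
\bibitem{WW} M.~Walker and C.~M.~Will, Phys. Rev. D \textbf{19}, 3483 (1979).
\bibitem{TW} A.~Tucker and C.~M.~Will, arXiv:2108.12210.
\bibitem{LW} C.~W.~Lincoln and C.~M.~Will, Phys. Rev. D \textbf{42}, 1123 (1990).
\bibitem{DGI} T.~Damour, A.~Gopakumar, and B.~R.~Iyer, Phys. Rev. D \textbf{70}, 064028 (2004).
\bibitem{Loutrel} N.~Loutrel, S.~Liebersbach, N.~Yunes, and N.~Cornish, Class. Quantum Grav. \textbf{36}, 025004 (2019).
\bibitem{Blanco} F.~M.~Blanco, arXiv:2607.24335.
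\bibitem{Placidi} A.~Placidi, arXiv:2609.01713.
\bibitem{Chandra} R.~S.~Chandramouli, N.~Arredondo, L.~J.~Gomes Da Silva, and N.~Yunes, arXiv:2611.14627.
\bibitem{Gupte} N.~Gupte \emph{et al.}, arXiv:2603.29019.
\bibitem{Paul} A.~Vincent Paul, P.~Mahapatra, M.~Favata, and K.~G.~Arun, arXiv:2605.11947.
\bibitem{GW200129} \emph{Robust evidence for orbital eccentricity in GW200129}, arXiv:2612.24350.
\bibitem{IW} B.~R.~Iyer and C.~M.~Will, Phys. Rev. D \textbf{52}, 6882 (1995).
\bibitem{Blanchet} L.~Blanchet, Living Rev. Relativ. \textbf{17}, 2 (2014).
\bibitem{SVM} J.~A.~Sanders, F.~Verhulst, and J.~Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, 2007).
\bibitem{CET} J.~R.~Cary, D.~F.~Escande, and J.~L.~Tennyson, Phys. Rev. A \textbf{34}, 4256 (1986).
\bibitem{Hansen} R.~O.~Hansen, Phys. Rev. D \textbf{5}, 1021 (1972).
\bibitem{Turner} M.~Turner, Astrophys. J. \textbf{216}, 610 (1977).
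\bibitem{Moore} B.~Moore, T.~Robson, N.~Loutrel, and N.~Yunes, Class. Quantum Grav. \textbf{35}, 235006 (2018).
\bibitem{Rozner} M.~Rozner, T.~A.~Clarke, I.~M.~Romero-Shaw, and J.~Samsing, arXiv:2602.20110.
\end{thebibliography}

\end{document}
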